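\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf On Snakes and Other Sparse Induced Subgraphs of the Cube} \bigskip \\
{\bf Abstract}
\end{center}

A snake, or snake-in-the-box code, is an induced path or cycle in the $n$-cube.
Counting edges shows that a snake contains at most about half of the vertices, and it has been an open question whether it can contain almost half.
We prove that it cannot: for large $n$, no snake has more than $0.4998\cdot 2^n$ vertices.
We also show that an induced subgraph of any fixed maximum degree which contains almost half of the vertices consists almost entirely of components of bounded size.

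\section{Introduction}
Let $S(n)$ denote the greatest number of vertices in a {\em snake}, that is, an induced path or cycle in the $n$-cube.
Kautz \cite{Kau} introduced snakes as error-detecting codes, and the problem of estimating $S(n)$ is discussed by Klee \cite{Kle}.
Evdokimov \cite{Evd} and Wojciechowski \cite{Woj} showed that a snake can occupy a positive fraction of the cube, and Abbott and Katchalski \cite{AK} obtained the fraction $77/256$.

Each vertex of a snake has at least $n-2$ neighbors outside it, so $S(n)\le 2^{n-1}n/(n-1)$.
This estimate has been sharpened many times (see Table \ref{T1}); the strongest asymptotic result known to us is Z\'emor's \cite{Zem}.
All these bounds are asymptotic to $2^{n-1}$.
In Section 4 we improve them by a constant factor, showing that
\[
\limsup_{n\to\infty}\frac{S(n)}{2^n}\le \frac12-\frac1{4914}~.
\]
Connectedness is essential here, since the vectors whose first $n-2$ coordinates have even sum induce a union of 4-cycles filling exactly half of the cube.

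\begin{table}[htb]
\caption{Upper bounds on $S(n)/2^{n-1}$ for large $n$. The three cited bounds were stated for cycles.}
\[
\begin{array}{|l|l|} \hline
\mbox{Counting edges} & 1+1/(n-1) \\
\mbox{Deimer \cite{Dei}} & 1-1/(n^2-5n+7) \\
\mbox{Snevily \cite{Sne}} & 1-1/(20n-41) \\
\mbox{Z\'emor \cite{Zem}} & 1-1/(89\sqrt n)+O(1/n) \\
\mbox{Theorem \ref{thS} below} & 1-1/2457+O(1/n) \\ \hline
\end{array}
\]
\label{T1}
\end{table}

We treat the question as a covering problem.
A snake is nearly disjoint from a suitable translate of itself, and the set $Z$ of vertices missed by both must come close to every short stretch of the snake.
The difficulty is that the number of stretches close to one vertex of $Z$ may grow with $n$.
Applegate, Rains and Sloane \cite[Lemma 1]{ARS} bound coverings in the cube by using a solution of the dual linear program as a system of weights.
In Section 2 we use dual weights to charge each vertex of $Z$ only a bounded amount.
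The count of squares in that section is adapted from Lehman and Ron's work on disjoint chains \cite{LR}.
Section 3 applies the result twice.

Huang \cite{Hua} proved that an induced subgraph on more than $2^{n-1}$ vertices has maximum degree at least $\sqrt n$.
In Section 5 we consider subgraphs of bounded degree just below this threshold, and show that almost all their vertices lie in bounded components.

\subsection*{Notation}
The vertices of the cube are the vectors in $\FF_2^n$, and wt denotes Hamming weight.
A {\em direction} is a vector of weight 1.
Two distinct neighbors $x,y$ of a vertex $u$ have just one other common neighbor, $u+x+y$, which we call the {\em fourth vertex}.

A {\em labeling off $Z$} is any function $\lambda$ on $\FF_2^n\setminus Z$.
A {\em sensitive neighbor} of $v\notin Z$ is a neighbor $w\notin Z$ with $\lambda(w)\ne\lambda(v)$, and the {\em sensitivity} of $v$ is the number of these.
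Enlarging $Z$ does not increase sensitivities.

Given disjoint sets $A,B\subseteq\FF_2^n$, we write $Z$ for the complement of $A\cup B$, and $G$ for the graph on $A\cup B$ formed by the edges of the cube lying within $A$ or within $B$.
The set of directions of the edges of $G$ at $v$ is $D(v)$.
As in Gotsman and Linial \cite{GL}, we label the vertices off $Z$ by
\[
g(v)={\rm wt}(v) \bmod 2 \quad (v\in A), \qquad g(v)={\rm wt}(v)+1 \bmod 2\quad (v\in B)~.
\]
The sensitive neighbors of $v$ for $g$ are exactly its neighbors in $G$.

\section{A bound from linear programming duality}
\begin{lemma}\label{L1}
Let $s\ge2$, let $\lambda$ be a labeling off a set $Z$, and let $X$ be a set of vertices outside $Z$, each of sensitivity at most $s$.
Then there is a set $M\subseteq X$ with $|M|\le(3s+1)|Z|$ such that no vertex of $Z$ has two differently labeled neighbors in $X\setminus M$.
\end{lemma}

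\paragraph{Proof.}
Put $K=3s+1$.
Say that $M\subseteq X$ {\em settles} $u\in Z$ if all neighbors of $u$ in $X\setminus M$ have the same label.
Choose $M$ maximal under inclusion, subject to $|M|$ being at most $K$ times the number of vertices it settles (the empty set qualifies).
Let $P$ be the set of unsettled vertices of $Z$.
We suppose that $P\neq\emptyset$ and derive a contradiction.

For $u\in P$ let $N(u)$ be the set of its neighbors in $X\setminus M$, and let $d(u)=|N(u)|$.
Pick a most frequent label on $N(u)$, and let $N'(u)\ne\emptyset$ consist of the members of $N(u)$ with other labels.
Adding $N'(u)$ to $M$ would settle $u$, so by maximality
\begin{equation}\label{E1}
\Big|\bigcup_{u\in P'}N'(u)\Big|>K|P'| \quad\mbox{for every nonempty } P'\subseteq P~.
\end{equation}
By duality, each $u\in P$ can therefore place total weight $K$ on $N'(u)$ so that no vertex receives more than 1.
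Indeed Hall's theorem, applied to $K$ copies of each $u$, gives pairwise disjoint sets $F(u)\subseteq N'(u)$ of size $K$.

For $x\in X\setminus M$ let $p(x)$ be the number of neighbors of $x$ in $P$, so that
\begin{equation}\label{E2}
\sum_{x\in X\setminus M}p(x)=\sum_{u\in P}d(u)~.
\end{equation}
Fix $u\in P$, and let $m$ be the larger of $|N'(u)|$ and $d(u)-|N'(u)|$.
Then $2m\ge d(u)$, and $m>K$ by (\ref{E1}).
Each $x\in F(u)$ differs in label from at least $m$ members of $N(u)$: its own label class is no larger than the most frequent class, and is disjoint from it.
So there are at least $Km$ pairs $(x,y)\in F(u)\times N(u)$ with $\lambda(x)\ne\lambda(y)$.

Consider the fourth vertex $w=u+x+y$ of such a pair.
If $w\notin Z$, it is a sensitive neighbor of $x$ or of $y$.
Since $w$ and either member of the pair determine the other, this happens for at most $sK+s\,d(u)$ pairs.
If $w\in Z$ then $w\in P$, because $w$ is adjacent to both $x$ and $y$.
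Counting also $u$ itself as a neighbor of each $x$, we get
\begin{align*}
\sum_{x\in F(u)}p(x) &\ge K+Km-sK-s\,d(u)\\
&> (K-s+1)m-s\,d(u) = 2(s+1)m-s\,d(u)\ge d(u)~.
\end{align*}
The sets $F(u)$ are disjoint, so summing over $u\in P$ contradicts (\ref{E2}).~~~$\bsq$

\section{Pairs of subgraphs of degree two}
\begin{theorem}\label{thP}
Let $A$ and $B$ be disjoint, and suppose that $G$ has maximum degree at most $2$.
Let $T$ be the set of vertices of $G$ that have degree less than $2$ or lie on a cycle of $G$ of length at most $8$.
Then
\[
2^n\le 2457\,|Z|+336\,|T|~.
\]
\end{theorem}

\paragraph{Proof.}
Apply Lemma \ref{L1} to $g$, with $s=2$ and $X=A\cup B$, to obtain a set $M_1$ of size at most $7|Z|$.
Two neighbors of one vertex have weights of the same parity, so if one is in $A$ and the other in $B$ their labels differ.
Hence:

\medskip
(I) {\em A common neighbor of a vertex of $A\setminus M_1$ and a vertex of $B\setminus M_1$ lies in $A\cup B$.}
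\medskip

Call $v\in A\cup B$ {\em regular} if neither $v$ nor any neighbor of $v$ in $G$ belongs to $M_1\cup T$.
At most $21|Z|+3|T|$ vertices of $G$ are not regular.
Let $Z'$ consist of these together with $Z$, and regard $D$ as a labeling off $Z'$.

We claim that its sensitivities are at most 4.
Let $v$ be regular, say $v\in A$ and $D(v)=\{a,b\}$.
The set $D(v+a)\cup D(v+b)$ contains $a$ and $b$ and has at most four elements.
Let $e$ be any other direction for which $v+e$ is regular.
Then $v+e\in B\setminus M_1$ and $v+a\in A\setminus M_1$, so $v+a+e\in A\cup B$ by (I).
This vertex is not in $A$, as $e\notin D(v+a)$.
Therefore $a\in D(v+e)$.
Likewise $b\in D(v+e)$, so $D(v+e)=D(v)$, proving the claim.

Lemma \ref{L1} with $s=4$ now gives a set $M_2$ of size at most $13|Z'|\le286|Z|+39|T|$.
Call a vertex of $G$ {\em good} if it is regular and not in $M_2$, and {\em bad} otherwise.
There are at most $307|Z|+42|T|$ bad vertices, and:

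\medskip
(II) {\em If $x$ and $y$ are good and $D(x)\ne D(y)$, then every common neighbor of $x$ and $y$ is regular.}
\medskip

We will show that $G$ contains no path of eight good vertices.
The theorem follows from this.
For, once each component is oriented, every good vertex is followed within seven steps by a bad one (ends of paths and vertices of short cycles being bad).
Thus $2^n-|Z|\le 8(307|Z|+42|T|)$.

Suppose then that $v_0,\ldots,v_7$ is a path of good vertices, say in $A$.
By regularity it continues along its component to $v_{-2},\ldots,v_9$, and $v_{-1},\ldots,v_8$ lie outside $M_1$.
Put $d_j=v_{j-1}+v_j$, so that $D(v_j)=\{d_j,d_{j+1}\}$ for $-1\le j\le 8$.
The component is an induced path or an induced cycle of length at least 10, so
\begin{equation}\label{E3}
v_i \mbox{ and } v_j \mbox{ are distinct and nonadjacent whenever } 2\le j-i\le8~.
\end{equation}
In particular any three consecutive $d_j$ are distinct.
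Reversing the path replaces $d_j$ by $d_{8-j}$.

For $1\le t\le 6$ let $c_t=v_{t-1}+d_{t+1}$.
This is a common neighbor of $v_{t-1}$ and $v_{t+1}$, and $d_t\in D(v_{t-1})\setminus D(v_{t+1})$, so $c_t$ is regular by (II).
Since $d_{t+1}\notin D(v_{t-1})$, we have $c_t\in B$.
Thus $c_t$ and its neighbors in $B$ all lie outside $M_1$.
We also use the following consequence of (I):

\medskip
(III) {\em If $-1\le j\le8$, if $e$ is a direction other than $d_j$ and $d_{j+1}$, and if $v_j+e$ is adjacent to a vertex of $B\setminus M_1$, then $v_j+e\in B$.}
\medskip

For $0\le t\le5$, call $t$ a {\em return} if $d_t=d_{t+3}$.
There are three steps.

(a) {\em If $0\le t\le4$ and neither $t$ nor $t+1$ is a return, then $d_{t-1}=d_{t+3}$ and $d_{t+1}=d_{t+5}$.}
By reversal it is enough to prove the first equation, so suppose $d_{t-1}\ne d_{t+3}$.
By (III) the vertex
\[
w=v_t+d_{t+3}=c_{t+2}+d_{t+1}
\]
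is in $B$, and hence in $B\setminus M_1$.
By (III) again, $B$ contains
\[
w+d_t=v_{t-1}+d_{t+3}\quad\mbox{and}\quad w+d_{t+2}=v_{t+3}+d_{t+1}~.
\]
So $D(w)$ contains the three distinct directions $d_t,d_{t+1},d_{t+2}$, which is impossible.

(b) {\em For $0\le t\le4$, exactly one of $t$ and $t+1$ is a return.}
If both were, then $v_{t-1}+v_{t+4}=d_{t+2}$, contrary to (\ref{E3}).
Suppose neither is; by reversal we may assume $t\le3$.
By (a), $d_{t-1}=d_{t+3}$ and $d_{t+5}=d_{t+1}\ne d_{t+2}$.
So $t+2$ is not a return either, and (a) applied to $t+1$ gives $d_t=d_{t+4}$.
Now $v_{t-2}+v_{t+5}=d_{t+2}$, again contrary to (\ref{E3}).

(c) By (b), after reversing the path if necessary, the returns are $0,2,4$.
That is,
\[
d_0=d_3,\quad d_2=d_5,\quad d_4=d_7,\quad d_1\ne d_4,\quad d_3\ne d_6~.
\]
Let $w=c_3+d_2=v_1+d_4=v_5+d_3$.
Since $d_4\notin\{d_1,d_2\}$, (III) shows that $w\in B$, and hence $w\in B\setminus M_1$.
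Since $d_4\notin\{d_0,d_1\}$ and $d_3\notin\{d_6,d_7\}$, it also shows that $B$ contains
\[
w+d_1=v_0+d_4\quad\mbox{and}\quad w+d_6=v_6+d_3~.
\]
Thus $D(w)$ contains $d_1$, $d_2$ and $d_6$.
Neither $d_1$ nor $d_6$ equals $d_2=d_5$, so $d_1=d_6$.
But then $d_0+\cdots+d_7=0$ and $v_{-1}=v_7$, which contradicts (\ref{E3}).~~~$\bsq$

\section{A new upper bound for snakes}
\begin{theorem}\label{thS}
If $A\subseteq\FF_2^n$ induces a graph of maximum degree at most $2$ with $\kappa$ components, then
\[
|A|\le\left(\frac12-\frac1{4914}+\frac2n\right)2^n+2\kappa~.
\]
\end{theorem}

\paragraph{Proof.}
The graph has at most $2^n$ edges, so some direction $e$ is used by $m\le 2^n/n$ of them.
The set $A\cap(A+e)$ consists of the $2m$ endpoints of these edges.
Taking $B=(A+e)\setminus A$, we have
\begin{equation}\label{E4}
|Z|=2^n-2|A|+2m~.
\end{equation}
Each component of $A$ or of $A+e$ has at most eight vertices which have degree less than 2 or lie on a cycle of length at most 8.
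Each of the $2m$ vertices deleted from $A+e$ is adjacent to another deleted vertex, so it has at most one neighbor in $B$.
Hence $|T|\le16\kappa+2m$, and Theorem \ref{thP} gives
\[
4914\,|A|\le 2456\cdot2^n+5586\,m+5376\,\kappa~.
\]
The stated bound follows.~~~$\bsq$

\medskip
Taking $\kappa=1$, we obtain:

\begin{coro}
For all $n\ge10^6$, $S(n)\le0.4998\cdot2^n$.
\end{coro}

\paragraph{Remark.}
The constant has not been optimized, and a wide gap remains between it and the lower bound $77/256$.
We do not determine the true asymptotic density of a longest snake.

\section{Subgraphs of larger degree}
For larger degrees we replace the case analysis of Section 3 by a theorem of Simon \cite{Sim}: a Boolean function defined on a whole cube, with all sensitivities at most $\Delta$, depends on at most $\Delta4^\Delta$ of its variables.
We also need to iterate the passage from $g$ to $D$.

Given a labeling $\lambda$ off $Z$, let $\partial(v)$ be the set of pairs $(e,\lambda(v+e))$ for which $v+e$ is a sensitive neighbor of $v$, and put $\lambda'(v)=(\lambda(v),\partial(v))$.

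\begin{lemma}\label{L2}
For every $s\ge2$ there is an $s'\ge2$ with the following property.
If all sensitivities of $\lambda$ are at most $s$, then there is a set $Z'\supseteq Z$ with $|Z'|\le s'|Z|$ such that $\lambda'$, restricted off $Z'$, has all sensitivities at most $s'$.
\end{lemma}

\paragraph{Proof.}
Let $M$ be given by Lemma \ref{L1}, with $X$ the complement of $Z$.
Let $Y_s$ consist of $Z$, $M$ and the sensitive neighbors of the members of $M$.
For $v\notin Y_s$, call a neighbor $x\notin Y_s$ {\em richer} than $v$ if $\lambda(x)=\lambda(v)$ and $\partial(x)$ properly contains $\partial(v)$.
We make two observations.

(i) {\em At most $s^2$ neighbors of $v$ outside $Y_s$ have a different value of $\lambda'$ without being richer.}
At most $s^2$ directions lead from $v$, or from one of its sensitive neighbors, to a sensitive neighbor.
Let $f$ be any other direction with $v+f\notin Y_s$, so that $\lambda(v+f)=\lambda(v)$.
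If $(e,\mu)\in\partial(v)$, then $v+e$ and $v+f$ lie outside $M$ and have different labels.
So $v+e+f\notin Z$, and its label is $\mu$ by the choice of $f$.
Thus $\partial(v)\subseteq\partial(v+f)$.

(ii) {\em At most $s$ richer neighbors of $v$ share any one value of $\lambda'$.}
Let $x$ be richer and let $(e,\mu)\in\partial(x)\setminus\partial(v)$.
The vertices $v$ and $x+e$ lie outside $M$ and have different labels, so $v+e\notin Z$.
Also $\lambda(v+e)\ne\mu$, since $(e,\mu)\notin\partial(v)$.
Therefore $x+e$ is a sensitive neighbor of $v+e$, which leaves at most $s$ choices for $x$ once $(e,\mu)$ is given.

We now construct sets $Y_s\subseteq Y_{s-1}\subseteq\cdots\subseteq Y_0$ and constants $C_h\ge2$, depending only on $s$, such that $|Y_h|\le C_h|Z|$ and, for $\lambda'$ restricted off $Y_h$, every vertex with $|\partial(v)|\ge h$ has sensitivity at most $C_h$.
For $h=s$ this follows from (i), as such a vertex has no richer neighbors.

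Given $Y_{h+1}$, apply Lemma \ref{L1} to $\lambda'$ off $Y_{h+1}$, taking for $X$ the vertices outside $Y_{h+1}$ with $|\partial(v)|\ge h+1$.
Add the resulting set to $Y_{h+1}$ to form $Y_h$, whose size is then at most $(3C_{h+1}+2)|Y_{h+1}|$.
Suppose that $v\notin Y_h$ has $|\partial(v)|\ge h$ and has $t$ richer neighbors outside $Y_h$.
These all belong to $X$, and by (ii) at least $t(t-s)/2$ pairs of them have different values of $\lambda'$.
The fourth vertex of such a pair lies outside $Y_{h+1}$, so for $\lambda'$ it is a sensitive neighbor of one member of the pair.
There are at most $tC_{h+1}$ such pairs, whence $t\le s+2C_{h+1}$.
By (i), the sensitivity of $v$ is at most $s^2+s+2C_{h+1}$.
This completes the induction, and we take $Z'=Y_0$.~~~$\bsq$

\begin{theorem}\label{thG}
Let $\Delta\ge2$ and $J=\Delta4^\Delta$.
There is a constant $C$, depending only on $\Delta$, such that if $A$ and $B$ are disjoint and $G$ has maximum degree at most $\Delta$, then at most $C|Z|$ vertices lie in components of $G$ with more than $2^J$ vertices.
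\end{theorem}

\paragraph{Proof.}
All bounds and implied constants depend only on $\Delta$.
Put $k=2^{J+1}+J+2$.
Starting from $\lambda_0=g$ and $Z_0=Z$, repeated use of Lemma \ref{L2} gives sets $Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_k$ of size $O(|Z|)$, and labelings $\lambda_j=\lambda_{j-1}'$ off $Z_j$ with bounded sensitivities.

For $v\notin Z_1$ put $L_1(v)=D(v)$.
For $v\notin Z_{j+1}$ let $L_{j+1}(v)$ be the union of $L_j(v)$ and the sets $L_j(w)$ for all neighbors $w\notin Z_j$ of $v$.
The label $\lambda_{j+1}(v)$ records the boundedly many values of $\lambda_j$ on these vertices.
So, by induction, $L_j(v)$ is determined by $\lambda_j(v)$, has bounded size, and contains $D(v)$.

Put $W_k=Z_k$.
For $j=k-1,\ldots,1$, form $W_j$ by adding to $W_{j+1}$ every vertex $v\notin W_{j+1}$ such that $v+e\in W_{j+1}$ for some $e\in L_j(v)$.
To estimate its size, apply Lemma \ref{L1} to $\lambda_j$ restricted off $W_{j+1}$.
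The neighbors of any $u\in W_{j+1}$ outside $W_{j+1}\cup M$ all have the same set $L_j$, so only boundedly many of them reach $u$ by a direction in that set.
Hence $|W_j|=O(|W_{j+1}|)$, and $|W_1|=O(|Z|)$.

Let $v\notin W_1$.
By a {\em run} we mean a walk $v=w_1,\ldots,w_l$ with $l\le k$ and $w_j+w_{j+1}\in L_j(w_j)$ for each $j<l$.
By induction $w_j\notin W_j$, so a run never meets $Z_k$, and
\[
L_{j+1}(w_{j+1})\supseteq L_j(w_j)\cup D(w_{j+1})~.
\]
A run with fewer than $k$ vertices can therefore be continued along any edge of $G$, or in any direction it has already used.

Suppose the component of $v$ has more than $2^J$ vertices.
Grow a tree in $G$ from $v$, one edge at a time, until it uses $J+1$ directions.
A tree using at most $J$ directions has at most $2^J$ vertices, so the final tree has at most $2^J$ edges.
The closed walk around it is a run with at most $2^{J+1}$ steps.
In at most $J+1$ further steps this run can reach any vertex of the $(J+1)$-dimensional subcube containing the tree.
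So that subcube is disjoint from $Z$.
On it $g$ is a Boolean function with all sensitivities at most $\Delta$ which depends on all $J+1$ variables, contrary to Simon's theorem.
Hence every vertex of a larger component lies in $W_1$.~~~$\bsq$

\begin{coro}
Let $\Delta$, $J$ and $C$ be as in Theorem \ref{thG}.
If $A$ induces a graph of maximum degree at most $\Delta$ and $|A|\ge(\frac12-\epsilon)2^n$, then at most $C(2\epsilon+\Delta/n)2^n$ of its vertices lie in components with more than $2^J$ vertices.
In particular, for large $n$ a connected induced subgraph of maximum degree at most $\Delta$ has fewer than $(\frac12-\frac1{8C+4})2^n$ vertices.
\end{coro}

\paragraph{Proof.}
Some direction $e$ is used by $m\le\Delta2^{n-1}/n$ edges within $A$.
With $B=(A+e)\setminus A$, equation (\ref{E4}) gives $|Z|\le(2\epsilon+\Delta/n)2^n$, and Theorem \ref{thG} applies.
If $A$ is connected, $\epsilon=1/(8C+4)$ and $n$ is large, this yields $\frac12-\epsilon\le C(2\epsilon+\Delta/n)$.
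That is, $\frac14\le C\Delta/n$, which is false for large $n$.~~~$\bsq$

\end{document}
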